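# On convolution on the affine Grassmannian and the Chern classes of moduli of flags and of quiver representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convolution on the affine Grassmannian of a semisimple group $G$ recovers the representations of the dual group $G^\vee$, and Vasserot made the action of $G^\vee$ explicit. We show that convolution also recovers Chern numbers of the geometric invariant theory quotients of products of flag varieties of $G^\vee$. For such a quotient $M$ of dimension $d$, with polarization $\ell$, the number $\int_M c_{d-k}(M)\,\ell^k$ is a limit of counts of folded polygons. We deduce that $\int_M c_{d-k}(M)\,\ell^k\ge 0$ for every $k$ and every nef class $\ell$. The same inequalities hold for all moduli spaces of representations of acyclic quivers for which semistability implies stability.

## 1. Notations and reminder on the Satake transform

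**1.1.** Let $G$ be a split semisimple adjoint group of rank $r$. Let $\Lambda$ be its coweight lattice, $\Lambda_+$ the set of dominant coweights, and $Q\subset\Lambda$ the coroot lattice. Let $R\supset R_+$ be the sets of roots and positive roots. Put $p=|R_+|$, and let $\rho$ be the half sum of $R_+$.

Let $W$ be the Weyl group. Write $W(t)$ for its Poincaré polynomial, and $W_\lambda(t)$ for that of the stabilizer of $\lambda\in\Lambda_+$. Let $p_\lambda$ be the degree of $W_\lambda(t)$.

The complex dual group $G^\vee$ is simply connected, with weight lattice $\Lambda$. For $\lambda=(\lambda_1,\dots,\lambda_n)\in\Lambda^n$ put $|\lambda|=\sum_i\lambda_i$. Set $\Lambda^n_0=\{\lambda\in\Lambda^n:|\lambda|\in Q\}$.

**1.2.** Let $K=\mathbb F_q((\varpi))$, $O=\mathbb F_q[[\varpi]]$ and $\mathrm{Gr}=G(K)/G(O)$, with origin $e_0$. The relative position of two points of $\mathrm{Gr}$ is an element of $\Lambda_+$. The set $\mathrm{Gr}_\lambda$ of points in position $\lambda$ from $e_0$ has cardinality
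$$|\mathrm{Gr}_\lambda|=q^{2(\rho,\lambda)}\,W(q^{-1})/W_\lambda(q^{-1}).\tag{a}$$
For $\lambda\in\Lambda_+$ put
$$R_\lambda=\sum_{w\in W}w\Big(e^\lambda\prod_{\alpha\in R_+}\frac{1-te^{-\alpha^\vee}}{1-e^{-\alpha^\vee}}\Big),\qquad P_\lambda=R_\lambda/W_\lambda(t).$$
The following facts are due to Satake and Macdonald, see [M1].

**Proposition.** *The $P_\lambda$ form a basis of $\mathbb Z[t][\Lambda]^W$ over $\mathbb Z[t]$, and $P_0=1$. The convolution algebra of finitely supported $G(O)$-invariant functions on $\mathrm{Gr}$ is isomorphic to $\mathbb C[\Lambda]^W$. The isomorphism takes the characteristic function of $\mathrm{Gr}_\lambda$ to $q^{(\rho,\lambda)}P_\lambda|_{t=1/q}$.* ∎

**1.3.** For $f\in\mathbb Z[t][\Lambda]^W$ define
$$I(f)=\frac1{|W|}\,\mathrm{CT}\Big(f\prod_{\alpha\in R}\frac{1-e^{\alpha^\vee}}{1-te^{\alpha^\vee}}\Big)\in\mathbb Z[[t]],$$
where $\mathrm{CT}$ is the coefficient of $e^0$. View $f$ as a virtual $G^\vee$-module. Weyl's integration formula gives
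$$I(f)=(1-t)^r\sum_{m\ge0}t^m\dim\big(f\otimes \mathrm{Sym}^m(\mathfrak g^\vee)^*\big)^{G^\vee}.\tag{a}$$
By $W$-invariance, $I(R_\lambda)$ is the constant term of $e^\lambda\prod_{\alpha\in R_+}(1-e^{\alpha^\vee})/(1-te^{\alpha^\vee})$. This is $1$ if $\lambda=0$, and $0$ for any other dominant $\lambda$. Hence
$$W(t)I(f)\ \text{ is the coefficient of }P_0\text{ in }f.\tag{b}$$

**1.4.** Let $\mathcal B$ be the flag variety of $G^\vee$. Index its line bundles $L_\lambda$ by $\Lambda$, so that $H^0(\mathcal B,L_\lambda)$ has highest weight $\lambda$ when $\lambda$ is dominant. The Atiyah–Bott fixed point formula gives, for $\lambda\in\Lambda_+$,
$$\sum_i(-t)^i\,\mathrm{ch}\,\chi(\mathcal B,\Omega^i\otimes L_\lambda)=R_\lambda.\tag{a}$$
For $\lambda\in\Lambda^n_0$ let $L_\lambda$ be the external product of the $L_{\lambda_i}$ on $\mathcal B^n$. It is equivariant for the adjoint quotient of $G^\vee$.

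**1.5.** We consider triples $(H,X,L)$ of two kinds.

- (F) $H$ is the adjoint quotient of $G^\vee$, $X$ is a product of partial flag varieties of $G^\vee$, and $L$ is an ample $H$-linearized line bundle.
- (Q) $X$ is the space of representations of an acyclic quiver with a given dimension vector $(d_i)$, $H=(\prod_i GL_{d_i})/\mathbb G_m$, and $L$ is the trivial line bundle twisted by a character of $H$.

We always assume that the semistable locus $X^{ss}$ is nonempty and that its points have finite stabilizers. Then $M=[X^{ss}/H]$ is a smooth proper Deligne–Mumford stack with projective coarse space. We call it a *moduli space of flags* in case (F), and a *quiver moduli space* in case (Q). In case (Q), and in case (F) for type $A$, it is a smooth projective variety.

Put $d=\dim M$, and let $c_i(M)$ be the Chern classes of the tangent bundle. For a vector bundle $E$ on $M$ put
$$\chi_t(M,E)=\sum_i(-t)^i\chi(M,\Omega^i_M\otimes E).$$

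## 2. Folded polygons

**2.1.** The walls $\alpha=m$, with $\alpha\in R_+$ and $m\in\mathbb Z$, cut $\mathbb A=\Lambda\otimes\mathbb R$ into closed alcoves. Let $D$ be the closed dominant chamber, and $a_0\subset D$ the alcove containing $0$.

For each $\lambda\in\Lambda_+$ fix a shortest gallery $a_0,a_1,\dots,a_l$ from $a_0$ to an alcove containing $\lambda$. It crosses exactly the walls $\alpha=m$ with $0<m<(\alpha,\lambda)$, each in the direction of increasing $\alpha$. Thus
$$l=2(\rho,\lambda)-p+p_\lambda.\tag{a}$$

A *folded path* of shape $\lambda$ starting at $\nu\in\Lambda_+$ consists of an alcove $a$ containing $\nu$ and of elements $u_0,\dots,u_l$ of $W\ltimes\Lambda$, subject to the following rules.

The element $u_0$ takes $0$ to $\nu$, and takes $a_0$ to the $W$-conjugate of $a$ which lies in $D$. For $i\ge1$, the panel $u_{i-1}(a_{i-1}\cap a_i)$ lies in a wall $\alpha=m$ with $\alpha\in R_+$ and $m\ge0$. Let $s$ be the reflection in this wall. The $i$-th step is one of the following.

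| step | condition | $u_i$ | weight |
|---|---|---|---|
| ascent | $m>0$, and $u_{i-1}(a_{i-1})$ lies in $\alpha\le m$ | $u_{i-1}$ | $q$ |
| descent | $m>0$, and $u_{i-1}(a_{i-1})$ lies in $\alpha\ge m$ | $u_{i-1}$ | $1$ |
| fold | $m>0$, and $u_{i-1}(a_{i-1})$ lies in $\alpha\ge m$ | $su_{i-1}$ | $q-1$ |
| bounce | $m=0$ | $su_{i-1}$ | $q$ |

All the alcoves $u_i(a_i)$ lie in $D$. The path *ends* at $u_l(\lambda)\in\Lambda_+$. Its weight is $q^{e(a)}$ times the product of the weights of its steps. Here $e(a)\le p$ is the number of walls through $\nu$ which separate $a$ from $a_0$.

A *folded polygon* of shape $\lambda\in\Lambda_+^n$ is a sequence of folded paths of shapes $\lambda_1,\dots,\lambda_n$. The first starts at $0$, each of the others starts at the end of the previous one, and the last ends at $0$. Let $f(\Pi)$ be the number of folds of a folded polygon $\Pi$; bounces are not counted. Put
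$$C_k(\lambda)=\#\{\Pi\text{ of shape }\lambda:\ f(\Pi)=r+k\}.$$

**2.2.** Let $M$ be a moduli space of flags with $X=\mathcal B^n$ and $L=L_\theta$. Choose an integer $e\ge1$ such that $h^e=1$ for every $h\in H$ which fixes a semistable point. Let $\Sigma\subset\Lambda_0^n$ be a set of representatives of $\Lambda_0^n/e\Lambda_0^n$.

**Theorem.** *(a) For $0\le k\le d$ we have*
$$\int_M c_{d-k}(M)\,c_1(L_\theta)^k=\frac{k!}{|W|\,|\Sigma|}\ \lim_{N\to\infty}\ N^{-k}\sum_{\sigma\in\Sigma}C_k(N\theta+\sigma).$$

*(b) Let $M$ be any moduli space of flags or any quiver moduli space, and let $\ell$ be a nef class on its coarse space. Then*
$$\int_M c_{d-k}(M)\,\ell^k\ \ge\ 0\qquad(0\le k\le d).$$

The proof occupies 2.4 and Section 3.

**2.3.** The inequalities (b) do not come from nefness of the tangent bundle, or even of $c_1(M)$. The blow-up of $\mathbb P^m$ at $m+2$ general points is a quotient of $(\mathbb P^1)^{m+3}$ by $PGL_2$. Its first Chern class has degree $3-m$ on the strict transform of the line through two of the points. The inequalities also fail for some Fano varieties: a smooth cubic threefold has $c_3=-6$.

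The model for (a) is a smooth projective toric variety. There $c_{d-k}$ is the sum of the $k$-dimensional orbit closures [E], so $\int c_{d-k}\ell^k/k!$ is the total lattice volume of the $k$-dimensional faces of the moment polytope. The corresponding formula for $\chi_t$ is in [MS]. In (a), folded polygons with $r+k$ folds play the role of the lattice points on those faces. Counting formulas for the Euler characteristic of quiver moduli, which is the case $k=0$, are given in [RSW]. Positivity of Chern–Schwartz–MacPherson classes of Schubert cells is proved in [AMSS].

The tools used here are known.

- The relation between polygons in buildings and semistable configurations of flags is due to Kapovich, Leeb and Millson [KLM].
- Folded galleries and paths were used to study convolution in [GL], [KM], [P], [Ra] and [S]. Lemma 2.4 is a variant of the formulas of Schwer and Ram. We prove it because we need its uniform bound.
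- Lemma 3.1 is the elementary asymptotic case of the quantization theorem [Te]. Indices twisted by differential forms were computed on moduli of bundles in [TW].
- Our limit $t\to1$ is the degeneration from the affine Hecke algebra to the graded one, as in [HO].

The new step is to combine them: the bound in Lemma 2.4 lets positivity survive the limit coefficient by coefficient.

We do not prove that the inequalities are strict for ample $\ell$, nor that the Chern classes are effective. The theorem is asymptotic, so it does not decide whether an individual structure constant vanishes. In particular it does not settle the saturation conjecture of Kapovich and Millson in type $E$; see [O] for type $D$.

**2.4.** For an integer $B$, let $\mathcal C_B$ be the set of linear combinations, with nonnegative coefficients, of the Laurent polynomials $t^j(1-t)^f$ with $|j|\le B$ and $0\le f\le B$. Note that $\mathcal C_B\,\mathcal C_{B'}\subset\mathcal C_{B+B'}$.

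**Lemma.** *There is a constant $B$, depending only on $G$ and $n$, such that for all $\lambda\in\Lambda_+^n\cap\Lambda_0^n$ we have*
$$W(t)\,I(R_{\lambda_1}\cdots R_{\lambda_n})=\sum_{\Pi\text{ of shape }\lambda}t^{j(\Pi)}(1-t)^{f(\Pi)},\tag{a}$$
*where the $j(\Pi)$ are integers, $|j(\Pi)|\le B$ and $f(\Pi)\le B$. In particular the left side belongs to $\mathcal C_B$.*

*Proof.* View $\mathrm{Gr}$ as the set of special vertices of the Bruhat–Tits building, and $\mathbb A$ as an apartment with origin $e_0$. Each panel lies in $q+1$ chambers. We count closed sequences of galleries in two ways.

A gallery of shape $\mu\in\Lambda_+$ from $y\in\mathrm{Gr}$ is a translate $g(a_0,\dots,a_l)$ of the gallery fixed in 2.1, with $g\in G(K)$ and $ge_0=y$. Its end is the vertex $g\mu$.

A non-stuttering gallery of reduced type lies in an apartment. Hence we obtain all galleries of shape $\mu$ from $y$ by choosing any chamber at $y$, and then, at each step, any of the $q$ other chambers through the prescribed panel. There are $W(q)q^l$ of them.

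The stabilizer of $y$ is transitive on the possible ends. By (1.2.a) and (2.1.a), each vertex in position $\mu$ from $y$ is therefore the end of exactly $q^{p_\mu}W_\mu(q^{-1})$ galleries.

Let $Z$ be the number of sequences of consecutive galleries of shapes $\lambda_1,\dots,\lambda_n$ which start and end at $e_0$. Proposition 1.2 and (1.3.b) give
$$Z=q^{(\rho,|\lambda|)+\sum_ip_{\lambda_i}}\ \big(W(t)\,I(R_{\lambda_1}\cdots R_{\lambda_n})\big)\big|_{t=1/q}.\tag{b}$$

Let $\delta$ be the map from the building to $D$ given by the vector distance from $e_0$. It is $G(O)$-invariant. It is the retraction onto $\mathbb A$ centred at $a_0$, followed by the projection $\mathbb A\to\mathbb A/W=D$. Any panel or vertex can be moved into $D$ by $G(O)$. The gate property of the retraction then gives the following.

- Suppose a panel is mapped into a wall $\alpha=m$ with $m>0$. One of its chambers is mapped to the side $\alpha\le m$, and the other $q$ to the side $\alpha\ge m$.
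- If a panel is mapped into a wall through $0$, all its chambers have the same image.
- If $\delta(y)=\nu\in\Lambda_+$, the chambers at $y$ are partitioned into subsets indexed by the alcoves $a$ containing $\nu$. The subset indexed by $a$ has $q^{e(a)}$ elements, and $\delta$ maps them to the $W$-conjugate of $a$ in $D$.

Now build a gallery one chamber at a time and follow its image under $\delta$. The possible steps are those of the table in 2.1, and the weight of a step is the number of ways to make it. Thus $Z$ is the sum of the weights of the folded polygons of shape $\lambda$.

Suppose that $\Pi$ has $U$ ascents, $V$ descents, $b$ bounces and $f$ folds. Let $E\le np$ be the sum of the numbers $e(a)$ over its $n$ paths. Its weight is $q^{U+b+E}(q-1)^f$. Comparing with (b), we obtain (a) at $t=1/q$, with
$$j(\Pi)=(\rho,|\lambda|)+\sum_ip_{\lambda_i}-U-b-E-f.$$
This is an integer because $|\lambda|\in Q$. Since $q$ is an arbitrary prime power, (a) is an identity of Laurent polynomials.

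It remains to prove the bounds. Consider one path, and let $w_i\in W$ be the linear part of $u_i$. The gallery of 2.1 passes from $a_{i-1}$ to $a_i$ in the direction in which some positive root $\beta$ increases. At a fold or a bounce on the wall $\alpha=m$ we have $w_{i-1}\beta=-\alpha$. Then $w_{i-1}^{-1}\alpha<0$, so $w_i=s_\alpha w_{i-1}$ is shorter than $w_{i-1}$. At the other steps $w_i=w_{i-1}$. Hence
$$f+b\le np.$$

For an alcove $c\subset D$, let $h(c)$ be the number of walls separating it from $a_0$. An ascent raises $h$ by one, a descent lowers it by one, and the other steps preserve it. If $c$ contains $\nu\in\Lambda_+$, then
$$2(\rho,\nu)-p\le h(c)\le 2(\rho,\nu).$$
The polygon is closed, so $|U-V|\le np$. By (2.1.a),
$$|U+V+b+f-2(\rho,|\lambda|)|\le np.$$
Therefore $|U-(\rho,|\lambda|)|\le 3np/2$, and $B=5np$ suffices. ∎

## 3. Proof of the theorem

**3.1.** Let $(H,X,L)$ be as in 1.5, and let $\mathfrak h$ be the Lie algebra of $H$. For an equivariant vector bundle $E$ on $X$, put $\chi(X,E)^H=\sum_i(-1)^i\dim H^i(X,E)^H$. These dimensions are finite in case (Q) too, because an acyclic quiver has no nonconstant invariants. Set
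$$\Xi(E)=\sum_{i,m\ge0}(-t)^it^m\ \chi\big(X,\ E\otimes\Omega_X^i\otimes\mathrm{Sym}^m\mathfrak h^*\big)^H\ \in\mathbb Z[[t]].$$

**Lemma.** *Fix $E$ and an integer $m$. For all large $N$ we have*
$$\Xi(E\otimes L^N)\equiv\chi_t(M,E\otimes L^N)\pmod{t^m}.$$

*Proof.* On $X^{ss}$ there is an exact sequence of equivariant bundles
$$0\to\Omega_M\to\Omega_X\to\mathfrak h^*\otimes\mathcal O\to0.$$
Hence, in $K(M)[[t]]$,
$$\sum_i(-t)^i\,\Omega_M^i=\Big(\sum_i(-t)^i\,\Omega^i_X\Big)\Big(\sum_jt^j\,\mathrm{Sym}^j\mathfrak h^*\Big).$$
Only finitely many bundles contribute modulo $t^m$. It is therefore enough to show, for a fixed equivariant bundle $E'$, that $\chi(M,E'\otimes L^N)=\chi(X,E'\otimes L^N)^H$ for large $N$.

Put
$$A=\bigoplus_{N\ge0}H^0(X,L^N)^H,\qquad \Gamma=\bigoplus_{N\ge0}H^0(X,E'\otimes L^N)^H.$$
Since $H$ is reductive, $A$ is a finitely generated algebra and $\Gamma$ is a finitely generated $A$-module.

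Choose homogeneous generators of the ideal $A_+$. Their nonvanishing loci form an invariant affine cover of $X^{ss}$. So $H^*(M,E'\otimes L^N)$ is computed by the degree $N$ part of the corresponding Čech complex of $\Gamma$.

The local cohomology of $\Gamma$ with support in $A_+$ vanishes in large degrees. Thus, for large $N$, the cohomology of this complex is $\Gamma_N$, placed in degree zero. Finally $H^{>0}(X,E'\otimes L^N)=0$ for large $N$, by Serre's theorem in case (F) and by affineness in case (Q). ∎

**3.2.** Put $\ell=c_1(L)$ and
$$\Phi(s)=\sum_{k=0}^d\frac{s^k}{k!}\int_Mc_{d-k}(M)\,\ell^k.$$

**Lemma.** *Let $F$ be a vector bundle on $M$. Assume that every nontrivial automorphism of a point of $M$ has trace zero on the fibre of $F$. Then, for every real $s$,*
$$\lim_{N\to\infty}\chi_{1-s/N}(M,F\otimes L^N)=\mathrm{rk}(F)\,\Phi(s).$$

*Proof.* We use the Riemann–Roch theorem of Kawasaki [Ka], [To]:
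$$\chi(M,E)=\sum_Y\int_Y\frac{\mathrm{ch}_h(E)\,\mathrm{Td}(TY)}{\mathrm{ch}_h\big(\sum_i(-1)^i\wedge^iN_Y^*\big)}.$$
Here $Y$ runs over the components of the inertia stack, $h$ is the tautological automorphism on $Y$, and $N_Y$ is the normal bundle. The class $\mathrm{ch}_h$ is the sum of the Chern characters of the eigenbundles of $h$, each multiplied by its eigenvalue.

Fix $Y$, of dimension $d'$. Let $x_1,\dots,x_{d'}$ be the Chern roots of $TY$. Let $-y_j$ be the Chern roots of $N_Y^*$, with eigenvalues $\zeta_j\ne1$. Let $\varepsilon$ be the root of unity by which $h$ acts on $L$. Put $u=1-t$. The contribution of $Y$ to $\chi_t(M,F\otimes L^N)$ is
$$\varepsilon^N\int_Ye^{N\ell}\ \mathrm{ch}_h(F)\ \prod_i\Big(x_i+u\,\frac{x_i}{e^{x_i}-1}\Big)\ \prod_j\Big(1+u\,\frac{\zeta_je^{-y_j}}{1-\zeta_je^{-y_j}}\Big).$$

Expand the factor which follows $e^{N\ell}$ as a finite sum of terms $u^b\gamma$, with $\gamma\in H^{2a}(Y)$. Every term satisfies $a+b\ge d'$. The terms with $a+b=d'$ add up to
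$$\mathrm{tr}(h,F)\prod_i(x_i+u).$$
For $u=s/N$, the term $u^b\gamma$ contributes $O(N^{d'-a-b})$. So the contribution of $Y$ is
$$\varepsilon^N\,\mathrm{tr}(h,F)\sum_k\frac{s^k}{k!}\int_Yc_{d'-k}(Y)\,\ell^k+O(1/N).$$
The trace vanishes unless $h=1$. In that case $Y=M$ and $\varepsilon=1$. ∎

**3.3.** The next lemma is where the uniform bound of 2.4 is used.

**Lemma.** *Let $F$ be as in 3.2. Let $r\ge0$ be an integer and $\Delta(t)$ a polynomial with $\Delta(1)>0$. Assume that for all large $N$,*
$$\Delta(t)(1-t)^r\,\Xi(F\otimes L^N)=\sum_{|j|\le B,\ 0\le f\le B}n_{jf}(N)\,t^j(1-t)^f,\tag{a}$$
*where $n_{jf}(N)\ge0$ and $B$ is independent of $N$. Then, for $0\le k\le d$,*
$$\frac{\mathrm{rk}(F)\,\Delta(1)}{k!}\int_Mc_{d-k}(M)\,\ell^k=\lim_{N\to\infty}N^{-k}\sum_jn_{j,r+k}(N)\ \ge\ 0.$$

*Proof.* The right side of (a) is a Laurent polynomial whose exponents are bounded independently of $N$. The same holds for $\Delta(t)(1-t)^r\chi_t(M,F\otimes L^N)$. Apply Lemma 3.1 with $m$ larger than both degrees. We find that these two Laurent polynomials are equal for large $N$.

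Substitute $t=1-s/N$ and multiply by $N^r$. Lemma 3.2 gives
$$\sum_{j,f}N^{r-f}n_{jf}(N)\,(1-s/N)^j\,s^f\ \longrightarrow\ \mathrm{rk}(F)\,\Delta(1)\,s^r\,\Phi(s).\tag{b}$$

Take $s=1$. All terms are nonnegative, and $(1-1/N)^j\to1$ because $|j|\le B$. Hence each sequence $N^{r-f}n_{jf}(N)$ is bounded. We may therefore delete the factors $(1-s/N)^j$ in (b), for every $s$.

The left side then becomes a sequence of polynomials in $s$ of degree at most $B$. It converges pointwise, hence coefficientwise. Take the coefficient of $s^{r+k}$. ∎

**3.4.** We prove part (a) of the theorem. Put $F=\bigoplus_{\sigma\in\Sigma}L_\sigma$.

Let $h\ne1$ fix a semistable point. Its eigenvalue on the fibre of $L_\sigma$, as a function of $\sigma$, is a character of $\Lambda_0^n/e\Lambda_0^n$. The element $h$ has finite order and lies in the Borel subgroup of $H$ fixing the first flag. So its image in the quotient torus of this Borel subgroup is nontrivial. The character lattice of that torus is $Q$. Hence $h$ acts nontrivially on $L_{(\beta,0,\dots,0)}$ for some $\beta\in Q$. It follows that $\mathrm{tr}(h,F)=0$.

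For large $N$, each $\lambda=N\theta+\sigma$ is dominant. By (1.3.a), (1.4.a) and Lemma 2.4,
$$W(t)(1-t)^r\,\Xi(L_\lambda)=W(t)\,I(R_{\lambda_1}\cdots R_{\lambda_n})=\sum_{\Pi\text{ of shape }\lambda}t^{j(\Pi)}(1-t)^{f(\Pi)}.$$
Sum over $\sigma\in\Sigma$ and apply Lemma 3.3 with $\Delta(t)=W(t)$. This gives the formula.

**3.5.** We now prove part (b) for $\ell=c_1(L)$ in case (F).

Let $\pi:\mathcal B^n\to X$ be the projection, and let $L'$ be an ample $H$-linearized bundle on $\mathcal B^n$. Linearize $\mathcal B^n$ by $\pi^*L^m\otimes L'$. For large $m$, semistable points of $\mathcal B^n$ lie over semistable points of $X$, and points over stable points are stable [Re, Theorem 2.1]. So the semistable locus is $\pi^{-1}(X^{ss})$.

Its quotient $\tilde M$, of dimension $\tilde d$, is independent of $m$. Apply part (a) to $\tilde M$, divide by $m^k$, and let $m\to\infty$. We get
$$\int_{\tilde M}c_{\tilde d-k}(\tilde M)\,\pi^*\ell^k\ge0.$$

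The map $\pi:\tilde M\to M$ is smooth, proper and representable. Its fibres are products of flag varieties, with Euler characteristic $\kappa>0$. We have $c(\tilde M)=c(T_\pi)\,\pi^*c(M)$ and $\pi_*c(T_\pi)=\kappa$. The integral above is therefore $\kappa\int_Mc_{d-k}(M)\,\ell^k$.

**3.6.** Next we prove part (b) for $\ell=c_1(L)$ in case (Q). Here $M$ is a variety, so we may take $F=\mathcal O$.

Discard the vertices with $d_i=0$, and put $r=\sum_id_i-1$. Let $x_i=(x_{i,1},\dots,x_{i,d_i})$ be the torus variables at the vertex $i$. Let $W_i(t)$ be the Poincaré polynomial of the symmetric group on $d_i$ letters. Let $I_i$ be the constant term functional of 1.3 for $GL_{d_i}$. Write the character defining $L$ as $\prod_i\det(x_i)^{\theta_i}$. Weyl's integration formula gives
$$(1-t)^r\,\Xi(L^N)=\Big(\bigotimes_iI_i\Big)\Big(\prod_i\det(x_i)^{N\theta_i}\prod_{i\to j}\ \prod_{a,b}\frac{1-t\,x_{i,a}/x_{j,b}}{1-x_{i,a}/x_{j,b}}\Big).\tag{a}$$

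We apply to each arrow the Cauchy identity [M2, III (4.4)]:
$$\prod_{a,b}\frac{1-tx_ay_b}{1-x_ay_b}=\sum_\mu b_\mu(t)P_\mu(x)P_\mu(y),\qquad b_\mu(t)=\prod_{c\ge1}\ \prod_{k=1}^{m_c(\mu)}(1-t^k).$$
Here $m_c(\mu)$ is the multiplicity of $c$ in the partition $\mu$. For the arrow $i\to j$, the length of $\mu$ is at most $\min(d_i,d_j)$.

Each factor $1-t^k$ equals $(1-t)(1+\dots+t^{k-1})$. Moreover $W_i(t)P_\mu(x_i)$ is the product of $R_\mu(x_i)$ by $W_i(t)/W_\mu(t)$, which is a polynomial of bounded degree with nonnegative coefficients. Finally $R_\mu(x_j^{-1})=R_{\mu^*}(x_j)$, where $\mu^*$ is the dual weight.

So, after multiplication by $W_i(t)W_j(t)$, the factor of the arrow $i\to j$ is a combination of the products $R_\mu(x_i)R_{\mu^*}(x_j)$. Its coefficients lie in a cone $\mathcal C_B$ with $B$ independent of $\mu$.

Fix one partition for each arrow. At the vertex $i$ we must apply $I_i$ to $\det^{N\theta_i}$ times a product of functions $R$, one for each adjacent arrow. The result is zero unless the total degree in $x_i$ is zero. Since the quiver is acyclic, only finitely many choices of partitions satisfy these degree conditions for a given $N$.

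When the degree is zero, the constant term equals that of the restriction to $SL_{d_i}$. By Lemma 2.4 for $G=PGL_{d_i}$, its product with $W_i(t)$ lies in a cone $\mathcal C_B$, where $B$ depends only on $d_i$ and on the number of adjacent arrows.

Put $\Delta(t)=\prod_iW_i(t)\prod_{i\to j}W_i(t)W_j(t)$. We have shown that
$$\Delta(t)(1-t)^r\,\Xi(L^N)\in\mathcal C_B,$$
with $B$ independent of $N$. Lemma 3.3 gives the inequalities.

**3.7.** It remains to pass from $c_1(L)$ to an arbitrary nef class. Put $U=X^{ss}$. By homogeneity and continuity, it is enough to treat the class of a very ample line bundle $A$ on the coarse space.

Since $X$ is smooth, the pull-back of $A$ to $U$ extends to an $H$-linearized line bundle $L_1$ on $X$. Twist $L_1$ by a large multiple of the divisorial part of $X\setminus U$. Then all sections of $A$ extend to invariant sections of $L_1$. In case (F), $L_1$ is effective on a homogeneous variety, hence globally generated. So in both cases $L_1^m\otimes L$ is an ample linearized bundle for all $m\ge1$.

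Let $U'$ be its semistable locus. We claim that $U'=U$.

Let $x\in U$. Choose invariant sections $f_1$ of $L_1$ and $f$ of some $L^a$, with $a\ge1$, which do not vanish at $x$. Then $f_1^{ma}f$ is an invariant section of $(L_1^m\otimes L)^a$. Its nonvanishing locus contains $x$ and lies in $U$.

Hence $U\subset U'$, and $U$ is the inverse image of an open subset of $U'/\!/H$. This open subset is $U/\!/H$, which is projective. Since $U'/\!/H$ is irreducible, the claim follows.

Thus 3.5 and 3.6 apply to the class $m\,c_1(A)+c_1(L)$ on the same stack $M$. Divide by $m^k$ and let $m\to\infty$. This completes the proof of the theorem. ∎
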